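# Minimax Feasible Generalized Least Squares

Claude

*Autonomous unpublished manuscript*

**Abstract.** Standard errors for staggered difference-in-differences count treatment effect heterogeneity as noise, and in long panels they can be too large by a factor of order $\sqrt T$. We find the asymptotic length of the shortest honest confidence interval when the numbers of entities $I$ and periods $T$ diverge at any relative rate. Effects are unrestricted. Errors satisfy a parallel trends condition on second moments, which holds under either stationarity or homoskedasticity across entities and allows any serial dependence. The optimal length takes one of two values. If the ratio of heterogeneity to error variance is $o(I)$, it is the length for infeasible efficient GLS. Otherwise it is the length for GLS under the least favorable continuation of the pre-treatment autocovariances. This is larger by at most a constant factor, however large the heterogeneity. With bounded heterogeneity and short memory errors, the dividing line is $T=o(I)$. A Minimax Feasible GLS (MFGLS) interval attains both values without a parametric covariance model. We also give an exactly unbiased variance estimator for any linear imputation estimator.

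## 1 Introduction

Imputation estimators for difference-in-differences (DiD) leave the effect on each treated observation unrestricted and estimate a weighted sum of the effects (Borusyak, Jaravel and Spiess, 2024; henceforth BJS). Recent work lowers their variance by exploiting serial correlation (Chen, Sant'Anna and Xie, 2025; Chaudhuri, 2026).

Confidence intervals need not benefit, because the BJS standard error includes the dispersion of the effects. In Chaudhuri's simulations with entity-level heterogeneity, the standard deviation of his targeted feasible GLS (TFGLS) estimator is as little as 6% of its standard error. The gap widens with $T$. Under weak dependence, an average over many periods has a standard deviation of order $(IT)^{-1/2}$, while its standard error can remain of order $I^{-1/2}$. Chaudhuri (2026, Section 6) notes the resulting loss of power and leaves inference with $I,T\to\infty$ open.

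Some restriction on the errors is needed to solve this problem (Proposition 7). We assume that the variogram of each entity is a common function of the two dates plus an entity-specific function of their distance. Coverage requires no mixing, symmetry or normality.

We make three contributions. First, we derive the efficiency bound for confidence intervals, with its exact constant and over all procedures (Theorem 4). The length based on the best linear unbiased estimator (BLUE) is attainable when the ratio of heterogeneity to error variance is $o(I)$. By comparison, the BJS standard error is exact only when this ratio is $o(1)$. Beyond the threshold, the bound moves to a second value and stays there. With short memory errors, two similar cohorts and treatment in the last quarter of the sample, the second length is only about 6% larger than the first.

Second, we construct an interval that attains the bound. It adapts to short memory, long memory and near unit roots, and it allows $T$ to be much larger than $I$.

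Third, we give an unbiased variance estimator that covers short panels and singleton cohorts. It makes the conservative tests of BJS and Chaudhuri asymptotically exact.

Related literature: Yap (2026) characterizes the conservative quadratic variance estimators for a given cone of covariances and optimizes among them. Harshaw, Middleton and Sävje (2021) optimize variance bounds in experiments. Our bound ranges over all intervals, lets the point estimator change, and accounts for the noise in the standard error, which is the source of the threshold.

Separating heterogeneity from noise by covariance restrictions, and multiplying an outcome by a mean zero residual, are ideas found in Arellano and Bonhomme (2012) and Kline, Saggio and Sølvsten (2020). Conley and Taber (2011) and Ferman and Pinto (2019) learn about treated errors from untreated entities, and Andrews (2003) uses earlier periods. Almeida et al. (2025) combine the two in a model for log variances. Least favorable spectra come from robust prediction (Grenander, 1957; Hosoya, 1978; Franke, 1985). Our low-frequency limit resembles that of Müller and Watson (2016), and maximizing over a confidence set for nuisance parameters follows Berger and Boos (1994). As in Cai and Low (2004) and Armstrong and Kolesár (2018), we require coverage on a large class and measure length on a smaller one.

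Outline: Section 2 gives the framework and the unbiased variance estimator. Section 3 develops the bound and MFGLS. Section 4 states what remains open. All proofs are in Appendix A.

## 2 Background

### 2.1 A three-period example

Let only the last of three periods be treated, ignore time effects, and let the errors be stationary. The differences $x_{i1}:=y_{i,2}-y_{i,1}$ and $x_{i2}:=y_{i,3}-y_{i,2}$ have equal variances, and means $0$ and $\tau_i$.

OLS averages $x_{i2}+x_{i1}/2$. Whatever $\tau_i$ is, the variance of this term is the expectation of
$$\tfrac54x_{i1}^2+x_{i1}x_{i2}.$$
Heterogeneity therefore causes no bias. It does add the noise $\tau_ix_{i1}$, which averages out when $\tau_i^2$ is $o(I)$ times the error variance.

With more heterogeneity one can average $x_{i2}$ instead, and estimate its variance by $x_{i1}^2$. Under spherical errors this raises the variance by a factor $4/3$. Section 3 shows that a loss of this kind cannot be avoided, and finds the smallest loss in general designs.

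### 2.2 Framework

**Model:** The panel is balanced. For $i=1,\ldots,I$,
$$y_i=\lambda_i1_T+\beta+\tau_i+u_i\in\mathbb R^T.\tag{1}$$
The parameters $\lambda_i,\beta,\tau_i$ are nonrandom. The errors $u_i$ are independent, with mean zero and covariances $\Sigma_i$. Entity $i$ is untreated in its first $m_i$ periods, where $\tau_{i,t}=0$. The other effects are unrestricted.

A cohort $g$ consists of the $n_g$ entities sharing a value $m_g$. The never treated cohort is $g=\infty$, with $m_\infty=T$.

**Notation:** Cohort averages are $\bar y_g,\bar u_g,\bar\tau_g,\bar\Sigma_g$. The within-cohort sample covariances of $y_i$ and $\tau_i$, with divisor $n_g-1$, are $S_g$ and $H_g$. We write $X[a,b]:=a'Xb$ and $X[a]:=X[a,a]$. Generic constants are denoted by $C$.

A *contrast* is a vector $c$ with $1_T'c=0$. It is *untreated* for cohort $g$ if it is supported on the first $m_g$ periods. A symmetric form $X$ on contrasts is *shift invariant* if $X[c]$ does not change when $c$ is moved in time within the sample.

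**Assumptions:**

- **(A1)** For a fixed $M\ge3$, $E(c'u_i)^4\le M\,\bar\Sigma_g[c]^2$ for all contrasts $c$, all $g$ and all $i\in g$.
- **(A2)** $E(u_{i,t}-u_{i,t'})^2=\gamma_0(t,t')+\gamma_i(|t-t'|)$ for some unknown functions $\gamma_0,\gamma_1,\ldots,\gamma_I$.

**Remark:** For a contrast, $\Sigma_i[c]=-\frac12\sum_{t,t'}c_tc_{t'}E(u_{i,t}-u_{i,t'})^2$. Hence (A2) says exactly that every $\Sigma_i-\Sigma_j$ is shift invariant. It holds if each entity has its own stationary process, or its own process with stationary increments. It also holds if all entities share an arbitrary nonstationary covariance, as in Chaudhuri's Design 2, and for uncorrelated sums of these cases.

### 2.3 An unbiased variance estimator

The first lemma moves variance calculations into the untreated periods.

**Lemma 1.** *Let $2\le m\le T$. There are dates $0=t_1<\cdots<t_J$ such that every contrast $c$ is a sum of contrasts $p_1,\ldots,p_J$, linear in $c$, with $p_j$ supported in $(t_j,t_j+m]$. They satisfy $\|p_j\|_1\le3\|c\|_1$ and $\|p_j\|\le C\|c\|$, where $J$ and $C$ are bounded in terms of $T/m$.*

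*For $j\le l$, let $p_{lj}$ be $p_l$ moved $t_j$ periods earlier, so that $p_{jj}$ is supported on the first $m$ periods. If $X$ is shift invariant, then*
$$X[c]=\sum_{j\le l}\{2-1(j=l)\}\,X[p_{jj},p_{lj}].\tag{2}$$
*If $X,X_\infty\ge0$ and $X-X_\infty$ is shift invariant, then*
$$X[c]\le J\sum_j\{X[p_{jj}]+X_\infty[p_j]\}.\tag{3}$$
*The same holds for mean zero functions on $[0,1]$, with windows of any fixed length.*

Let $\hat\tau=\sum_i\kappa_i'y_i$ be any linear unbiased estimator of a weighted sum $\tau_w$ of the effects. Each $\kappa_i$ is then a contrast, and the variance is $\sigma^2=\sum_i\Sigma_i[\kappa_i]$. Let $Q_i(X)$ be the right side of (2) with $c=\kappa_i$ and $m=m_i$. With $\tilde y_i:=y_i-\bar y_\infty$, define
$$\tilde\sigma^2:=\sum_{i:\,m_i<T}\Big\{Q_i\big(\tilde y_i\tilde y_i'-(1+n_\infty^{-1})S_\infty\big)+S_\infty[\kappa_i]\Big\}+\sum_{i:\,m_i=T}\frac{n_\infty(\kappa_i'\tilde y_i)^2-S_\infty[\kappa_i]}{n_\infty-2}.$$

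**Proposition 2.** *Let (A2) hold, with $n_\infty\ge3$ and all $m_i\ge2$.*

*(i) $E\tilde\sigma^2=\sigma^2$ for all values of the effects.*

*(ii) Put $\bar\kappa:=\max_i\|\kappa_i\|>0$ and $T_{\rm eff}:=\max_i\|\kappa_i\|_1^2/\bar\kappa^2\le T$. Suppose that $T/m_i$, $I/n_\infty$ and $I\bar\kappa^2/\sigma^2$ are uniformly bounded, that $E(c'u_i)^4\le C\|c\|^4$ for contrasts, and that $|\tau_{i,t}|\le B_I$. If $I\to\infty$ and $B_I^2T_{\rm eff}=o(I)$, then $(\hat\tau-\tau_w)/\tilde\sigma\xrightarrow{d}\mathrm{Normal}(0,1)$.*

**Remarks:** First, treated cohorts may be singletons. Second, a comparison of one treated period with the pre-treatment mean has $T_{\rm eff}\le4$, so for such estimators $T/I$ is unrestricted.

Third, with $T$ fixed and bounded effects, the conclusion extends to TFGLS. Let (ii) hold at its optimal weights $\kappa_i(\rho_I^*)$. Chaudhuri's assumptions give $\hat\rho_I^*-\rho_I^*=o_P(1)$ and asymptotic equivalence with the estimator at $\rho_I^*$ (his Lemma 6 and Proposition 4). They also make the sums of the squared weights and of their squared Lipschitz constants $O(1/I)$. Since $\tilde\sigma^2=\sum_iX_i[\kappa_i]$ with $E\|X_i\|\le C$, estimating $\rho_I^*$ changes $\tilde\sigma^2$ by $o_P(1/I)$.

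## 3 MFGLS: Theory

### 3.1 The efficiency bound

From now on the target is $\tau_w=\sum_gw_g'\bar\tau_g$, where $w_g$ vanishes on untreated periods. The estimator $\sum_g\kappa_g'\bar y_g$ is unbiased exactly when $\kappa$ belongs to
$$\mathcal K_T:=\Big\{\kappa:\ 1_T'\kappa_g=0,\ \ \sum\nolimits_g\kappa_g=0,\ \ \kappa_{g,t}=w_{g,t}\text{ for }t>m_g\Big\}.$$
Let $V_{\rm blue}:=\min_{\kappa\in\mathcal K_T}\sum_g\bar\Sigma_g[\kappa_g]/n_g$. When covariances are common within cohorts, this is the variance of the BLUE and of the infeasible estimator of Chen, Sant'Anna and Xie (Chaudhuri, 2026, Proposition 10).

**Assumptions** (continued):

- **(A3)** $I\to\infty$ and $T=T_I\to\infty$. The number of cohorts is fixed, one is never treated, and $n_g/I\to q_g>0$. For treated cohorts $m_g/T\to e_g\in(0,1)$, and we set $e_\infty:=1$. The functions $x\mapsto Tw_{g,\lceil xT\rceil}$ converge in $L^2[0,1]$ to limits $\mathsf w_g$, not all zero.
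- **(A4)** For contrasts, $\bar\Sigma_g[c]=\frac1{2\pi}\int_{-\pi}^{\pi}|\sum_tc_t\exp(\mathrm it\nu)|^2f_{g,I}(\nu)\,d\nu$. For some $s_I>0$, the ratio $f_{g,I}(\xi/T)/\{s_I\varphi_g(\xi)\}$ is uniformly bounded above and away from zero on $0<|\xi|\le\pi T$, and tends to one uniformly on bounded sets. Each $\varphi_g$ is positive, even and nonincreasing on $(0,\infty)$, with $\int_0^1\xi^2\varphi_g<\infty$ and $1/\varphi_g$ of at most polynomial growth.

**Remark:** (A3) covers the average effect on the treated and the average of all event-study coefficients. (A4) is used only to evaluate length, never for coverage. Its leading cases are:

| Errors | $s_I$ | $\varphi_g(\xi)$ |
|---|---|---|
| Continuous positive spectral density | $1$ | $\omega_g^2$ |
| Fractionally integrated, $0\le d<3/2$ | $T^{2d}$ | $\omega_g^2\lvert\xi\rvert^{-2d}$ |
| AR(1) with root $1-a_g/T$, $a_g\ge0$ | $T^2$ | $\omega_g^2/(a_g^2+\xi^2)$ |

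**The criterion:** An interval $\hat\tau\pm\ell$ is *honest* if
$$\liminf_I\ \inf P(|\hat\tau-\tau_w|\le\ell)\ge1-\alpha,$$
where the infimum is over all $\lambda,\beta,\tau$ and all error laws satisfying (A1)–(A2). Let $\mathrm{cv}:=\Phi^{-1}(1-\alpha/2)$.

For $B_I\in[0,\infty]$, let $\Theta(B_I)$ be the set of parameters with $\operatorname{tr}H_g\le B_I^2T$ for all $g$. This bounds the mean square of the within-cohort heterogeneity. The ratio of heterogeneity to error variance is measured by
$$r_I^2:=B_I^2T/s_I.$$
At a given sequence of error laws satisfying (A4), an interval *achieves* $v$ if
$$\sup_{\Theta(B_I)}P\Big(\ell>\mathrm{cv}\sqrt{v's_I/(IT)}\Big)\to0\quad\text{for every }v'>v.$$

**Two constants:** Let $\mathcal L$ be the mean zero functions in $L^2[0,1]$, and let $\hat f(\xi):=\int f(x)\exp(\mathrm i\xi x)\,dx$. The limits of the covariances and of the unbiased weights are
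$$R_g[f]:=\frac1{2\pi}\int_{\mathbb R}|\hat f|^2\varphi_g,\qquad\mathcal K:=\Big\{k:\ k_g\in\mathcal L,\ \ \sum\nolimits_gk_g=0,\ \ k_g=\mathsf w_g\text{ on }(e_g,1]\Big\}.$$
Let $\mathcal D$ be the set of tuples $\Delta=(\Delta_g)$ of bounded, symmetric, shift invariant forms on $\mathcal L$ such that
$$R_g+\Delta_g\ge0,\qquad\Delta_g[f]=0\ \text{ for $f$ supported in }[0,e_g].$$
These are the changes in covariance that leave every untreated contrast unaffected. In particular $\Delta_\infty=0$. Put
$$V(k,\Delta):=\sum_g\frac{(R_g+\Delta_g)[k_g]}{q_g},\qquad v(\Delta):=\inf_{k\in\mathcal K}V(k,\Delta),$$
$$v_0:=v(0),\qquad v^*:=\sup_{\Delta\in\mathcal D}v(\Delta).$$

**Lemma 3.** *$0<v_0\le v^*<\infty$, and $v^*=\inf_{k\in\mathcal K}\max_{\Delta\in\mathcal D}V(k,\Delta)$.*

**Theorem 4.** *Let (A3)–(A4) hold, with normal errors whose covariance is common within cohorts. Then $IT\,V_{\rm blue}/s_I\to v_0$. The smallest value achieved by an honest interval is*
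$$v_0\quad\text{if } r_I^2/I\to0,\qquad\qquad v^*\quad\text{otherwise.}$$

**Remark:** The theorem covers every rate of growth of $T$ and $B_I$, including $B_I=\infty$. Heterogeneity therefore never lowers the rate at which the interval shrinks. For fixed $B_I>0$ and fractionally integrated errors, the first case is $T^{1-2d}=o(I)$. Normality is needed only for the lower bound.

### 3.2 Definition of MFGLS

Choose an integer $K$ and a number $\epsilon>0$ with
$$K\to\infty,\qquad K/T\to0,\qquad K^3\epsilon\to0,\qquad K^3/(\epsilon\sqrt I)\to0.\tag{4}$$
For example, let $K$ diverge slowly and take $\epsilon=K^4/\sqrt I$.

**Blocks:** Cut the first $KL$ periods into $K$ blocks of length $L:=\lfloor T/K\rfloor$. For $j<K$, let $d_j$ be $L^{-1/2}$ times the indicator of block $j+1$ minus that of block $j$. Let $\mathcal B$ be the span of the $d_j$, and $\Pi$ the orthogonal projection on it. Cohort $g$ has $K_g:=\min(K,\lfloor m_g/L\rfloor)$ untreated blocks. Let $\mathcal B_g:=\operatorname{span}\{d_j:j<K_g\}$.

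**Covariances compatible with the data:** Let $\hat{\mathcal S}$ consist of the tuples $(\Gamma_g)$ of nonnegative symmetric forms on $\mathcal B$ such that $(\Gamma_g-\Gamma_\infty)[d_j,d_l]$ depends on $(j,l)$ only through $|j-l|$, and
$$\big|\Gamma_g[d_j,d_l]-S_g[d_j,d_l]\big|\le\epsilon\sqrt{S_g[d_j]S_g[d_l]}\quad\text{for all }g,\ j<K_g,\ l<K.\tag{5}$$
This set is compact once every $K_g\ge2$. If it is empty, report the whole line.

**Weights:** Let $a_g$ be the uniform probability vector on the first $m_g$ periods. Define $\kappa^0\in\mathcal K_T$ by $\kappa^0_g:=w_g-(1_T'w_g)a_g$ for treated cohorts and $\kappa^0_\infty:=-\sum_{g\ne\infty}\kappa_g^0$. Over $\mathcal Z:=\{z:z_g\in\mathcal B_g,\ \sum_gz_g=0\}$, let $\hat z$ minimize the convex function
$$\hat F(z):=\max_{\Gamma\in\hat{\mathcal S}}\sum_g\frac{\Gamma_g[\Pi\kappa_g^0+z_g]}{n_g}+\frac1K\sum_g\frac{S_g[z_g]}{n_g}.$$

**Interval:** Let $\hat U_g$ be the right side of (3) with $c=\kappa_g^0-\Pi\kappa_g^0$, $m=m_g$, $X=S_g$ and $X_\infty=S_\infty$. It accounts for the part of the weights that the blocks miss. Put $\hat U:=\sum_g\hat U_g/n_g$. The MFGLS interval is $\hat\tau\pm\mathrm{cv}\,\hat\sigma$, where
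$$\hat\tau:=\sum_g(\kappa^0_g+\hat z_g)'\bar y_g,\qquad\hat\sigma:=\hat F(\hat z)^{1/2}+\hat U^{1/2}.$$

TFGLS minimizes an estimate of the variance. MFGLS minimizes the largest variance that the data cannot exclude.

### 3.3 Asymptotic properties and lower bounds

**Proposition 5.** *Let (A3) and (4) hold.*

*(i) The MFGLS interval is honest.*

*(ii) Under (A1), (A2) and (A4), it achieves $v^*$ with $B_I=\infty$.*

*(iii) If also $K^3\epsilon\,r_I\to0$, it achieves $v_0$. In that case $\hat\sigma^2/V_{\rm blue}\xrightarrow{p}1$ and $(\hat\tau-\tau_w)/\hat\sigma\xrightarrow{d}\mathrm{Normal}(0,1)$, uniformly over $\Theta(B_I)$.*

**Remark:** The procedure does not use $s_I$, $\varphi_g$ or $B_I$. If (5) is imposed only for $l<K_g$, the proofs of (i) and (ii) still apply. Then $\hat\tau-\tau_w$ and $\hat\sigma$ do not involve the effects at all, so the effects may even be random and correlated with the errors.

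**Proposition 6.** *Under the conditions of Theorem 4, suppose that an honest interval achieves $v$. Then $v\ge v_0$. If $\limsup r_I^2/I>0$, then $v\ge v^*$. Both statements hold even if coverage is required only for normal errors with stationary increments.*

The next result shows what happens without (A2). Let $\sigma_B^2:=B_I^2T\sum_g\|w_g\|^2/n_g$, which is of order $B_I^2/I$. Asymptotically this is the largest value on $\Theta(B_I)$ of the heterogeneity term in the BJS variance with cohort-period centering.

**Proposition 7.** *Under the conditions of Theorem 4, let $0<B_I<\infty$. If an interval has uniform asymptotic coverage under (A1) alone, then for every $\delta\in(0,1)$,*
$$\limsup_I\sup_{\Theta(B_I)}P\{\ell>(1-\delta)\,\mathrm{cv}\,\sigma_B\}>0.$$

### 3.4 The bound under short memory

**Proposition 8.** *Let $\varphi_g\equiv\omega_g^2$, and let $k^\circ$ minimize $V(k,0)$ over $\mathcal K$.*

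*(i) $v^*=v_0$ if and only if each $k_g^\circ$ is supported in an interval of length $e_g$. In particular, $v^*>v_0$ if a cohort with the smallest $e_g$ has $\int\mathsf w_g\ne0$.*

*(ii) Suppose there is one treated cohort, with $e_1=e$, and the target is its average effect. Put $W:=\omega_1^2/q_1+\omega_\infty^2/q_\infty$ and $\varsigma:=\omega_1^2/(q_1W)$. If $e\ge(1+\varsigma)/(1+2\varsigma)$, then*
$$v_0=W\Big(\frac1{1-e}+\frac1e\Big),\qquad v^*=W\Big(\frac1{1-e}+\frac1{2e-1}\Big).$$

**Remarks:** First, take the average effect on the treated, with short memory errors and fixed $B_I>0$. By Theorem 4 and (i), *an honest interval of BLUE length exists if and only if $T/I\to0$.*

Second, $v^*$ in (ii) is the variance constant of ordinary DiD after discarding the first $T-m_1$ periods. Moving its weights $\kappa$ back by $T-m_1$ periods gives an untreated contrast $\kappa^-$. Under (A2), an unbiased estimator of its variance is
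$$\frac{S_1[\kappa^-]-S_\infty[\kappa^-]+S_\infty[\kappa]}{n_1}+\frac{S_\infty[\kappa]}{n_\infty}.$$
The earliest periods are thus best spent on the standard error. The two lengths have ratio $e/\sqrt{2e-1}$, which is $1.06$ at $e=3/4$.

## 4 Conclusion

Under parallel trends in second moments, unrestricted heterogeneity costs nothing up to a sharp threshold, and at most a constant factor beyond it. Both the threshold and the factor are determined here, and one feasible procedure attains the bound on either side.

The efficiency bound concerns finitely many large cohorts, no covariates, and the effects on the entities in the sample. It measures length by a bound that holds with probability tending to one. When $r_I^2/I$ has a positive finite limit, expected length is a separate question. The exponents in (4) have not been optimized, and we have not studied the procedures by simulation.

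## Appendix A: Proofs

**Proof of Lemma 1:** Let $h:=\lfloor m/2\rfloor$. Cut the periods into $J:=\lceil T/h\rceil$ consecutive intervals, as equal as possible, the $j$th starting at $t_j+1$. Their lengths lie between $T/(2J)$ and $h$.

Let $b_j$ be the uniform probability vector on interval $j$, and $c^{(j)}$ the restriction of $c$ to that interval. Let $x_j$ be the sum of $c$ over the first $j$ intervals, so that $x_0=x_J=0$. Set
$$p_j:=c^{(j)}+x_{j-1}b_j-x_jb_{j+1}.$$
These are contrasts, they sum to $c$, and each is supported on two adjacent intervals. The norm bounds follow from $|x_j|\le\|c\|_1\le\sqrt T\|c\|$ and $\|b_j\|^2\le2J/T$.

By polarization, a shift invariant $X$ has $X[p_j,p_l]=X[p_{jj},p_{lj}]$, which gives (2). For (3), use $X[c]\le J\sum_jX[p_j]$ and
$$X[p_j]=X[p_{jj}]-X_\infty[p_{jj}]+X_\infty[p_j].$$
The construction on $[0,1]$ is identical. ∎

**Proof of Proposition 2:** (i) For treated $i$, each $p_{jj}'\tilde y_i$ has mean zero. Hence $EQ_i(\tilde y_i\tilde y_i')=Q_i(\Sigma_i+\bar\Sigma_\infty/n_\infty)$. Also $ES_\infty=\bar\Sigma_\infty$ on contrasts. By (2), the $i$th summand has mean
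$$Q_i(\Sigma_i-\bar\Sigma_\infty)+\bar\Sigma_\infty[\kappa_i]=\Sigma_i[\kappa_i].$$
For never treated $i$, use $n_\infty E(\kappa_i'\tilde y_i)^2=(n_\infty-2)\Sigma_i[\kappa_i]+\bar\Sigma_\infty[\kappa_i]$.

(ii) Each entity contributes boundedly many terms $(a'\tilde y_i)(b'\tilde y_i)$ and $S_\infty[a,b]$, with bounded coefficients. In them $\|a\|,\|b\|\le C\bar\kappa$. In terms of the first kind, $a'\tau_i=0$ and $|b'\tau_i|\le3B_I\sqrt{T_{\rm eff}}\,\bar\kappa$.

Put $\varrho:=\bar\kappa^2(1+B_I\sqrt{T_{\rm eff}})$. Each $S_\infty[a,b]$ has standard deviation $O(\varrho/\sqrt I)$. Since $E(a'\bar u_\infty)^4\le C\bar\kappa^4/I^2$, and likewise for $b$, each term of the first kind is within $O(\varrho/\sqrt I)$ in $L^2$ of $(a'u_i)(b'u_i+b'\tau_i)$. These last variables are independent across $i$ and have standard deviation $O(\varrho)$.

Therefore $\tilde\sigma^2$ has standard deviation $O(\varrho\sqrt I)=o(\sigma^2)$. Lyapunov's theorem completes the proof, because $\sum_iE(\kappa_i'u_i)^4/\sigma^4=O(1/I)$. ∎

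**Proof of Lemma 3:** For $f\in\mathcal L$ we have $|\hat f(\xi)|\le|\xi|\,\|f\|$. Using this on $|\xi|\le1$, and Parseval's identity elsewhere, shows that $R_g$ is bounded.

Apply (3) with windows of length $e_g$, $X=R_g+\Delta_g$ and $X_\infty=R_g$. Since $\Delta_g[p_{jj}]=0$, it gives $(R_g+\Delta_g)[f]\le C\|f\|^2$ uniformly over $\mathcal D$. Thus $v^*<\infty$.

The set $\mathcal D$ is bounded, convex and closed in the weak operator topology, so it is compact in that topology. The function $V$ is continuous and affine in $\Delta$, and continuous and convex in $k$. Sion's (1958) minimax theorem gives the stated equality.

Finally, choose $g$ and a smooth $\chi$ supported in $(e_g,1)$ with $\int\chi\mathsf w_g\ne0$. For $k\in\mathcal K$, Parseval and Cauchy–Schwarz give
$$\Big(\int\chi\mathsf w_g\Big)^2\le R_g[k_g]\cdot\frac1{2\pi}\int|\hat\chi|^2/\varphi_g.$$
The last integral is finite, so $v_0>0$. ∎

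**Normalization:** In Lemma 9 and in the length calculations for Propositions 5 and 6, divide outcomes by $\sqrt{s_I}$ and multiply the weights of the target and of estimators by $\sqrt T$. MFGLS is equivariant under these changes. The variance $vs_I/(IT)$ becomes $v/I$, and $\Theta(B_I)$ becomes $\{\operatorname{tr}H_g\le r_I^2\text{ for all }g\}$.

Identify $c\in\mathbb R^T$ with the step function $x\mapsto\sqrt Tc_{\lceil xT\rceil}$. This is an isometry into $L^2[0,1]$, and $\kappa^0$ converges to some $k^0\in\mathcal K$.

**Lemma 9.** *Let (A3)–(A4) hold.*

*(i) $\bar\Sigma_g[c]\le C\|c\|^2$ for contrasts, and $\bar\Sigma_g[c_I]\to R_g[f]$ whenever contrasts $c_I$ converge to $f$.*

*(ii) For each $\eta\in(0,1)$ there is a linear contraction $A$ on $\mathcal L$ that turns shifts into shifts, with $Af\to f$ as $\eta\to0$. For large $I$ and all contrasts $c$:*

- *(a) if $c$ is untreated for $g$, then $Ac$ is supported in $[0,e_g]$;*
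- *(b) $\|Ac\|\le C_\eta T^{-1/2}\sum_t|c_t|$;*
- *(c) $R_g[Ac]\le(1+\eta)\bar\Sigma_g[c]$;*
- *(d) as a map from the contrasts with inner product $\bar\Sigma_g$ into $\mathcal L$, $A$ has Hilbert–Schmidt norm at most $C_\eta$.*

*(iii) For $\Delta\in\mathcal D$, put $D_g[c]:=(1-\eta)\Delta_g[Ac]$, $\Sigma_g^\dagger:=\bar\Sigma_g+D_g$ and $V^\dagger:=\min_{\mathcal K_T}\sum_g\Sigma^\dagger_g[\kappa_g]/n_g$. Then $\Sigma^\dagger_g\ge\eta^2\bar\Sigma_g$ for large $I$, and*
$$\liminf_{\eta\to0}\liminf_IIV^\dagger\ge v(\Delta).$$

*(iv) $IV_{\rm blue}\to v_0$.*

**Proof of Lemma 9:** (i) Let $\varphi_{g,I}(\xi):=f_{g,I}(\xi/T)/s_I$ and $P_c(\xi):=T^{-1}|\sum_tc_t\exp(\mathrm it\xi/T)|^2$. With $\operatorname{sinc}x:=\sin x/x$,
$$|\hat c(\xi)|^2=P_c(\xi)\operatorname{sinc}^2\frac\xi{2T},\qquad\bar\Sigma_g[c]=\frac1{2\pi}\int_{-\pi T}^{\pi T}P_c\,\varphi_{g,I}.\tag{6}$$
So $\bar\Sigma_g[c]$ integrates $|\hat c|^2/(2\pi)$ against a weight that is at most $C\varphi_g$ and tends to $\varphi_g$ pointwise. The claims follow from the boundedness of $R_g$ and dominated convergence.

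(ii) Let $\psi$ be a $C^\infty$ probability density supported in $[0,a]$, where $a:=\eta\min_ge_g/2$. Smooth, and then compress time:
$$Af(x):=\sqrt{1+\eta}\;(\psi*f)\big((1+\eta)x\big).$$
This is a contraction on $\mathcal L$ that tends strongly to the identity as $\eta\to0$. It turns a shift by $h$ into a shift by $h/(1+\eta)$. For large $I$ we have $m_g/T\le e_g+a$, and $(e_g+2a)/(1+\eta)\le e_g$. This proves (a). Young's inequality gives (b).

For (c), put $\Psi(\xi):=\sup_{|\xi'|\ge|\xi|}|\hat\psi(\xi')|$. It is at most one and vanishes at infinity. The function $P_c$ has period $2\pi T$, and $\sum_{j\in\mathbb Z}\operatorname{sinc}^2(x+j\pi)=1$. Using the monotonicity of $\varphi_g$, and then folding the line onto $[-\pi T,\pi T]$, gives
$$R_g[Ac]\le\frac1{2\pi}\int_{\mathbb R}|\hat\psi|\,|\hat c|^2\varphi_g\le\frac1{2\pi}\int_{-\pi T}^{\pi T}P_c\,\Psi\varphi_g\le(1+\eta)\bar\Sigma_g[c].\tag{7}$$
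The last step uses $\Psi\varphi_g\le(1+\eta)\varphi_{g,I}$ for large $I$. This holds outside a fixed bounded set because $\Psi$ is small there, and on that set by the convergence in (A4).

Fourier inversion, Cauchy–Schwarz and (7) give
$$\sup_x|Ac(x)|^2\le C\Big(\int|\hat\psi|/\varphi_g\Big)\bar\Sigma_g[c]\le C_\eta\bar\Sigma_g[c].$$
Hence $\sum_j|Ac_j(x)|^2\le C_\eta$ for every $x$ and every $\bar\Sigma_g$-orthonormal basis $(c_j)$. Integrating over $x$ proves (d).

(iii) By (c),
$$\Sigma_g^\dagger[c]\ge\eta^2\bar\Sigma_g[c]+(1-\eta)(R_g+\Delta_g)[Ac],$$
and the last term is nonnegative. For $\kappa\in\mathcal K_T$, (a) shows that $k^0+A(\kappa-\kappa^0)\in\mathcal K$. Since $V(\cdot,\Delta)^{1/2}$ is a bounded seminorm,
$$V(A\kappa,\Delta)^{1/2}\ge v(\Delta)^{1/2}-C\|A\kappa^0-k^0\|,$$
with $C$ free of $\eta$ and $\kappa$. Let $I\to\infty$ and then $\eta\to0$.

(iv) The lower bound is (iii) with $\Delta=0$. The upper bound follows from (i), since each $k\in\mathcal K$ is a limit of elements of $\mathcal K_T$. ∎

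**Proof of Proposition 5:** We work along an arbitrary sequence of admissible parameters and error laws, which gives uniformity. Steps 1–3 do not use (A4).

*Step 1: sample covariances.* On contrasts, $ES_g=\Omega_g:=\bar\Sigma_g+H_g$, and $H_g[a,b]=0$ if $a$ is untreated. The quantity $(n_g-1)(S_g-H_g)[a,b]$ equals
$$\sum_{i\in g}\big\{a'(\tau_i-\bar\tau_g)\,b'u_i+b'(\tau_i-\bar\tau_g)\,a'u_i+a'u_i\,b'u_i\big\}-n_g\,a'\bar u_g\,b'\bar u_g.$$
Assumption (A1) implies $\Sigma_i\le\sqrt M\,\bar\Sigma_g$ on contrasts. Bounding the four terms separately gives
$$\operatorname{Var}S_g[a,b]\le C\,\Omega_g[a]\,\Omega_g[b]/I.\tag{8}$$
Now sum (8) over $O(K^2)$ pairs, taken first from the $d_j$ and then from a $\bar\Sigma_g$-orthonormal basis of $\mathcal B_g$. Null directions of $\Omega_g$ can be ignored, since $S_g$ vanishes on them almost surely. We obtain a variable $\hat\zeta=O_P(K/\sqrt I)$ such that
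$$|(S_g-\Omega_g)[d_j,d_l]|\le\hat\zeta\sqrt{\Omega_g[d_j]\Omega_g[d_l]},\qquad|(S_g-\bar\Sigma_g)[c]|\le\hat\zeta\,\bar\Sigma_g[c]$$
for all $g,j,l$ and all $c\in\mathcal B_g$.

*Step 2: the criterion is nonrandom to first order.* Define $\mathcal S(t)$ like $\hat{\mathcal S}$, but with centers $\bar\Sigma_g[d_j,d_l]$ and radii $t\epsilon\sqrt{\Omega_g[d_j]\Omega_g[d_l]}$ in (5). By (A2), $\bar\Sigma\in\mathcal S(0)$.

Put $\hat\delta:=2\hat\zeta/\epsilon$. By (4), $K^2\hat\delta=o_P(1)$. When $\hat\delta<1$ and $\epsilon\le1$, Step 1 gives
$$\mathcal S(1-\hat\delta)\subseteq\hat{\mathcal S}\subseteq\mathcal S(1+\hat\delta).$$
If $0<t<t'$ and $\Gamma\in\mathcal S(t')$, then $(t/t')\Gamma+(1-t/t')\bar\Sigma\in\mathcal S(t)$. So the largest variance over $\mathcal S(t)$ is at least $t/t'$ times the largest over $\mathcal S(t')$.

Let $N(z):=\sum_g\bar\Sigma_g[z_g]/n_g$. Define the nonrandom function $F$ like $\hat F$, using the set $\mathcal S(1)$ and the penalty $N/K$. Then $|\hat F-F|\le\hat\delta F$ on $\mathcal Z$.

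*Step 3: coverage.* Let $\bar z$ minimize $F$. Since $F-N/K$ is convex,
$$N(\hat z-\bar z)\le K\{F(\hat z)-F(\bar z)\}\le\frac{2K\hat\delta}{1-\hat\delta}F(\bar z).$$
The variance of $\sum_gz_g'\bar u_g$ is $N(z)$. Hence $\sup_{z\in\mathcal Z}(\sum_gz_g'\bar u_g)^2/N(z)$ has mean at most $\dim\mathcal Z=O(K)$. It follows that
$$\hat\tau-\tau_w=\sum_g(\kappa_g^0+\bar z_g)'\bar u_g+o_P(1)F(\bar z)^{1/2}.\tag{9}$$

Let $\sigma^2$ be the variance of the sum in (9). Put $U:=E\hat U$ and $\bar\sigma:=F(\bar z)^{1/2}+U^{1/2}$. The triangle inequality, the inclusion $\bar\Sigma\in\mathcal S(1)$ and (3) give $\sigma\le\bar\sigma$. Step 2 and (8) give $\hat\sigma=\{1+o_P(1)\}\bar\sigma$.

If $\sigma=0$, the sum vanishes. Otherwise its Lyapunov ratio is $O(1/I)$ by (A1), so it is asymptotically normal. This proves (i).

*Step 4: length.* Now use (A4) and the normalization. By (4), $\Pi$ tends strongly to the identity on $\mathcal L$. Hence $\kappa_g^0-\Pi\kappa_g^0\to0$, and $IU\to0$ by Lemmas 1 and 9(i).

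Fix $k\in\mathcal K$. Every $f\in\mathcal L$ supported in $[0,e_g]$ is a limit of elements of $\mathcal B_g$. Approximate $k_g-k_g^0$ in this way for treated $g$, and let $z_\infty$ be minus the sum. This gives $z\in\mathcal Z$ with $\Pi\kappa^0+z\to k$ and $IN(z)/K\to0$.

Let $\Gamma\in\mathcal S(1)$ attain the maximum in $F(z)$, and put $E_g:=\Gamma_g-\bar\Sigma_g$. If $c=\sum_jx_jd_j$, then $|x_j|\le\sqrt K\|c\|$. So the norm of a form is at most $K^3$ times its largest entry in the basis $(d_j)$. For $j,l<K_g$ the radii of $\mathcal S(1)$ are $O(\epsilon)$. Thus $E_g\to0$ in norm on $\mathcal B_g$, and in particular $E_\infty\to0$ in norm on $\mathcal B$.

Applying (3) to the $K$ blocks, with $m=K_g$, now shows that the $\Gamma_g$ are uniformly bounded on $\mathcal B$. Every subsequence therefore has a further subsequence along which each form $E_g[\Pi\,\cdot\,,\Pi\,\cdot\,]$ converges weakly to some $\Delta_g$. Along it, $E_g[c_I]\to\Delta_g[f]$ whenever $c_I\in\mathcal B$ and $c_I\to f$.

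We check that $\Delta\in\mathcal D$. Nonnegativity of $\Gamma_g$ gives $R_g+\Delta_g\ge0$. The convergence on $\mathcal B_g$ gives $\Delta_g[f]=0$ for $f$ supported in $[0,e_g]$. If $f$ is supported in $[0,1-h]$, approximate it by $c_I\in\mathcal B$ supported on the first $K-\lceil hK\rceil$ blocks. Moving $c_I$ forward by $\lceil hK\rceil$ blocks approximates $f(\cdot-h)$ and leaves $(E_g-E_\infty)[c_I]$ unchanged. So $\Delta_g$ is shift invariant.

Consequently $\limsup IF(\bar z)\le\max_{\mathcal D}V(k,\Delta)$. Taking the infimum over $k$ and using Lemma 3 proves (ii).

For (iii), $\Omega_g[d_l]\le C+2r_I^2$, so all radii are $O(\epsilon(1+r_I))$. The Toeplitz matrix $E_g-E_\infty$ is determined by its first row. Hence $E_g$ has norm $O(K^3\epsilon(1+r_I))\to0$ on all of $\mathcal B$. The limit above is then $\Delta=0$, which gives $\limsup I\bar\sigma^2\le v_0$. Since $V_{\rm blue}\le\sigma^2\le\bar\sigma^2$, the remaining claims follow from (9) and Lemma 9(iv). ∎

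**Proof of Proposition 6:** Use the normalization, and fix $\eta\in(0,1)$. For the first claim take $\Delta=0$. For the second take any $\Delta\in\mathcal D$, and pass to a subsequence on which $r_I^2/I$ is bounded away from zero.

Let $A,D_g,\Sigma_g^\dagger,V^\dagger$ be as in Lemma 9. On contrasts, $\Sigma_g^\dagger$ is positive definite and shift invariant. Normal errors with these covariances therefore have stationary increments and satisfy (A1)–(A2). We construct a mixture $\mathbb Q$ with these errors and a mixture $\mathbb P$ with the given errors.

In both mixtures we add independent normal variables of very large variance to the $\lambda_i$. Let this variance grow fast enough with $I$. Then, up to $o(1)$ in total variation, the entities' time averages have the same law under both mixtures and are independent of the contrasts and the target. We may therefore treat the interval as a randomized function of the contrasts.

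*Step 1: coverage under $\mathbb Q$.* Let $\kappa^\dagger$ attain $V^\dagger$. Choose vectors $\mu_g$ such that, for all contrasts $c$,
$$c'\mu_g=\frac{\Sigma_g^\dagger[\kappa_g^\dagger,c]}{n_g\sqrt{V^\dagger}}.$$
The first-order conditions for $\kappa^\dagger$ give $c'(\mu_g-\mu_\infty)=0$ whenever $c$ is untreated for $g$. So $(\mu_g)$ is a configuration of cohort means allowed by (1). Its target is $\sum_g\mu_g'\kappa_g^\dagger=\sqrt{V^\dagger}$.

Under $\mathbb Q$, draw $\theta\sim\mathrm{Normal}(0,1/\eta)$ and give entity $i\in g$ the mean $\theta\mu_g+\zeta_i-\bar\zeta_g$. The $\zeta_i$ are independent $\mathrm{Normal}(0,G_g^\dagger)$ vectors supported on the treated periods, with $G^\dagger_g$ chosen in Step 2.

Within-cohort deviations are independent of $\theta$ and of the cohort means. The cohort means form a normal location model for $\theta$ with information one. Hence, given the data, $\tau_w=\theta\sqrt{V^\dagger}$ is normal with variance $V^\dagger/(1+\eta)$. For any nonrandom $x\ge0$,
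$$\mathbb Q(|\hat\tau-\tau_w|\le x)\le2\Phi\Big(x\sqrt{(1+\eta)/V^\dagger}\Big)-1+o(1).\tag{10}$$

*Step 2: heterogeneity that hides $D_g$.* Under $\mathbb P$, set $\beta=0$ and $\tau_i=\zeta_i-\bar\zeta_g$, with independent $\zeta_i\sim\mathrm{Normal}(0,G_g)$. For the first claim take $G_g=G_g^\dagger=0$. For the second, let $\iota_t$ be the $t$th unit vector and define
$$c^+:=\sum_{t>m_g}c_t(\iota_t-a_g),\qquad G_g[c]:=bI\,\|Ac^+\|^2,\qquad G^\dagger_g[c]:=G_g[c]+D_g[c^+],$$
where $b>0$ is a small constant. Both matrices vanish outside the treated block. Both are nonnegative once $bI\ge\|\Delta_g\|$.

By Lemma 9(ii)(b), $\operatorname{tr}G_g\le C_\eta bI$. Choose $b$ so that this is at most $r_I^2/2$. The variable $\operatorname{tr}H_g$ has mean $\operatorname{tr}G_g$ and variance at most $2(\operatorname{tr}G_g)^2/(n_g-1)$. So the parameters lie in $\Theta(B_I)$ with $\mathbb P$-probability tending to one. For $v'>v$ it follows that
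$$\mathbb P\Big(\ell>\mathrm{cv}\sqrt{v'/I}\Big)\to0.\tag{11}$$

*Step 3: the divergence $\mathrm{KL}(\mathbb Q\,\|\,\mathbb P)$ is bounded.* For centered normal laws with covariances $\Omega^\dagger$ and $\Omega$, the divergence is $\frac12\sum_j\{x_j-\log(1+x_j)\}$. Here the $x_j$ are the eigenvalues of $\Omega^\dagger-\Omega$ relative to $\Omega$. It is at most $C_\eta\sum_jx_j^2$ if all $1+x_j\ge\eta^2$.

The scaled cohort means have covariances $\Sigma_g^\dagger$ (given $\theta$) and $\bar\Sigma_g$. Lemma 9(ii)(d) gives $\sum_jx_j^2\le C_\eta$, and Lemma 9(iii) gives $1+x_j\ge\eta^2$. In particular $\Sigma_g^\dagger\le C_\eta\bar\Sigma_g$, so the mean shift adds at most $C_\eta\theta^2$. By convexity, the divergence stays bounded after mixing over $\theta$.

After an orthogonal rotation, the deviations in cohort $g$ are $n_g-1$ independent normal vectors. Their covariance is $\Omega=\bar\Sigma_g+G_g$ under $\mathbb P$ and $\Omega^\dagger=\Sigma_g^\dagger+G_g^\dagger$ under $\mathbb Q$. For the first claim these coincide. For the second, $c-c^+$ is an untreated contrast whenever $c$ is a contrast, so $D_g[c-c^+]=0$. Therefore
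$$(\Omega^\dagger-\Omega)[c]=D_g[c]+D_g[c^+]=2(1-\eta)\,\Delta_g[Ac,Ac^+].$$

With respect to $\Omega$, the map $c\mapsto Ac$ has Hilbert–Schmidt norm at most $C_\eta$. The map $c\mapsto Ac^+$ has operator norm at most $(bI)^{-1/2}$. Hence $\sum_jx_j^2\le C_\eta/(bI)$, and the $n_g-1$ vectors together contribute $O(1)$.

*Step 4: conclusion.* Every event $\mathcal E$ satisfies
$$\mathbb Q(\mathcal E)\log\{1/\mathbb P(\mathcal E)\}\le\mathrm{KL}(\mathbb Q\,\|\,\mathbb P)+\log2.$$
So (11) also holds under $\mathbb Q$. Honesty implies asymptotic coverage of at least $1-\alpha$ under $\mathbb Q$. Then (10) forces $(1+\eta)v'\ge\liminf IV^\dagger$.

Let $\eta\to0$ and $v'\downarrow v$. Lemma 9(iii) gives $v\ge v(\Delta)$. This is the first claim when $\Delta=0$, and the supremum over $\mathcal D$ gives the second. ∎

**Proof of Theorem 4:** The given errors satisfy (A1)–(A2). The limit of $V_{\rm blue}$ is Lemma 9(iv), and the lower bounds are Proposition 6. MFGLS is honest and achieves $v^*$ by Proposition 5(i)–(ii).

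If $r_I^2=o(I)$, take $\epsilon=K^4/\sqrt I$ and let $K\to\infty$ so slowly that $K=o(T)$ and $K^7(1+r_I)=o(\sqrt I)$. Proposition 5(iii) then shows that MFGLS achieves $v_0$. ∎

**Proof of Proposition 7:** Work in the original units. Put $G_g:=(1-\delta)B_I^2T\,w_gw_g'/\|w_g\|^2$, with $G_g:=0$ if $w_g=0$. Construct $\mathbb Q$ as in Step 1 of the proof of Proposition 6, now with $\Sigma_g^\dagger:=\bar\Sigma_g+G_g$ and no within-cohort heterogeneity. Then (A1) and (10) hold, and $V^\dagger\ge(1-\delta)\sigma_B^2$.

The data have the same law if the independent $\mathrm{Normal}(0,G_g)$ components are counted as effects rather than errors. Those effects lie in $\Theta(B_I)$ with probability tending to one. If the claim failed, we would therefore have $\ell\le(1-\delta)\,\mathrm{cv}\,\sigma_B$ with $\mathbb Q$-probability tending to one. By (10), coverage would be at most
$$2\Phi\Big(\mathrm{cv}\sqrt{(1+\eta)(1-\delta)}\Big)-1+o(1).$$
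For small $\eta$ this is below $1-\alpha$, a contradiction. ∎

**Proof of Proposition 8:** Here $R_g[f]=\omega_g^2\|f\|^2$. Extend $f$ by zero and put $\Lambda_h[f]:=\int f(x)f(x+h)\,dx$. This form is shift invariant, and it vanishes if $f$ is supported in $[0,h]$.

(i) If each $k_g^\circ$ fits in an interval of length $e_g$, then $\Delta_g[k_g^\circ]=0$ for all $\Delta\in\mathcal D$. Hence $v^*=v_0$.

Otherwise, use Titchmarsh's (1926) theorem: for compactly supported integrable functions, the convex hull of the support of a convolution is the sum of the convex hulls of the two supports. It gives a cohort $g$ and a lag $h>e_g$ with $\Lambda_h[k_g^\circ]\ne0$.

For $|t|\le\omega_g^2$, setting $\Delta_g=t\Lambda_h$ and the other components to zero gives an element of $\mathcal D$. For $k\in\mathcal K$ we have $V(k,0)=v_0+V(k-k^\circ,0)$. Completing the square gives, for small $|t|$,
$$v(\Delta)\ge v_0+t\Lambda_h[k_g^\circ]/q_g-Ct^2.$$
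This exceeds $v_0$ for small $t$ of the right sign.

Finally, let $g$ have the smallest $e_g$. Replacing every component of $k$ on $[0,e_g]$ by its average there preserves $\mathcal K$ and cannot raise $V(k,0)$. The minimizer is unique, so $k_g^\circ=-\int\mathsf w_g/e_g\ne0$ on all of $[0,e_g]$. Since $\mathsf w_g\ne0$, its support also extends beyond $e_g$.

(ii) Write $k:=k_1=-k_\infty$. Then $V(k,0)=W\|k\|^2$, subject to $k=1/(1-e)$ on $(e,1]$ and $\int_0^ek=-1$. This gives $v_0$.

Let $k^*$ equal $0$ on $[0,1-e]$ and $-1/(2e-1)$ on $(1-e,e]$. Its support has length $e$, so $v^*\le W\|k^*\|^2$, which is the stated value.

For the reverse inequality, put $\varrho:=(1-e)/\{\varsigma(2e-1)\}$ and $\Delta_1:=-2\varrho\,\omega_1^2\Lambda_e$. The condition on $e$ says that $\varrho\le1$. Since $e>1/2$, we have $2|\Lambda_e[f]|\le\|f\|^2$. Thus $\Delta\in\mathcal D$, and
$$V(k,\Delta)=W\Big\{\|k\|^2-\frac2{2e-1}\int_0^{1-e}k\Big\}.$$
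Under the constraint, this is minimized when $k-(2e-1)^{-1}1_{[0,1-e]}$ is constant on $[0,e]$. That holds for $k=k^*$. Hence $v(\Delta)=W\|k^*\|^2$. ∎
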